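# A short proof of global well-posedness for the 3D primitive equations with horizontal eddy diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Li and Titi proved that the three-dimensional primitive equations with full viscosity and only horizontal thermal diffusion have a unique global strong solution for all $H^2$ data. We give a short, self-contained proof. Taking norms in the vertical variable produces functions on the two-dimensional torus. Three such functions are shown in turn to lie in space-time $L^4$. The third controls the whole $H^2$ norm through a single inequality, which gives both local existence and continuation.

## 1. Introduction

### 1.1. The theorem

Fix $h>0$ and $f_0\in\mathbb R$. Let $M=\mathbb R^2/\mathbb Z^2$ and $\Omega=M\times(\mathbb R/2h\mathbb Z)$, so that all functions on $\Omega$ are periodic. Write $\nabla_H=(\partial_x,\partial_y)$, $\Delta_H=\partial_x^2+\partial_y^2$, $v^\perp=(-v_2,v_1)$, and
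$$Jf(x,y,z)=\int_{-h}^z f(x,y,\zeta)\,d\zeta,\qquad -h\le z\le h .$$
The unknowns are the horizontal velocity $v$, the temperature $T$, and a pressure $p_s(\cdot,t)$ defined on $M$. The equations are
$$
\begin{aligned}
&\partial_tv+U\cdot\nabla v-\Delta v+f_0v^\perp+\nabla_H(p_s-JT)=0,\\
&\partial_tT+U\cdot\nabla T-\Delta_HT+w/h=0,\\
&U=(v,w),\qquad w=-J\nabla_H\cdot v,\qquad \nabla_H\cdot\int_{-h}^hv\,dz=0 .
\end{aligned}\tag{1}
$$

Let $\mathcal H$ be the closed subspace of $L^2(\Omega;\mathbb R^3)$ of pairs $\Phi=(v,T)$ such that $v$ is even in $z$, $T$ is odd in $z$, and $\nabla_H\cdot\int_{-h}^hv\,dz=0$. Put $D\Phi=(\nabla v,\nabla_HT)$. As in [2], a *strong solution* on $[0,\tau]$ is an $\mathcal H$-valued function $\Phi$ that satisfies (1) almost everywhere and has the regularity
$$
\Phi\in L^\infty(0,\tau;H^2)\cap C([0,\tau];H^1),\qquad D\Phi\in L^2(0,\tau;H^2),\qquad \partial_t\Phi\in L^2(0,\tau;H^1).\tag{2}
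$$

**Theorem** (Cao–Li–Titi [2, Theorem 1.1]). *For every $\Phi_0\in\mathcal H\cap H^2$ there is a unique $\Phi$ with $\Phi(0)=\Phi_0$ that is a strong solution on $[0,\tau]$ for all $\tau<\infty$. If two solutions $\Phi,\Phi'$ have data of $H^2$ norm at most $r$, then*
$$
\sup_{[0,\tau]}\|\Phi'-\Phi\|_{L^2}^2+\int_0^\tau\|D(\Phi'-\Phi)\|_{L^2}^2\,dt\le K\|\Phi_0'-\Phi_0\|_{L^2}^2,\tag{3}
$$
*where $K$ depends only on $\tau,r,h,f_0$.*

The constraint $\nabla_H\cdot\int_{-h}^h v_0\,dz=0$ is left implicit in [2]. It is forced by (1) and continuity at $t=0$.

### 1.2. Previous work

Global regularity with full viscosity and full diffusivity is due to Cao and Titi [6]. Other proofs were given by Kobelkov [9] and by Kukavica and Ziane [10].

The proof of the Theorem in [2] takes the local theory of a regularized system from [3]. It takes bounds for $T$ in $L^\infty$, for $v$ and $\partial_zv$ in $L^6$, and for the vertical mean $\bar v$ in $H^1$ from [7]. It then makes five second-order estimates.

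Later work treats rougher data, other domains, or less dissipation.

- Cao, Li and Titi [4] remove the vertical viscosity. Starting from global solutions of a regularized system, they use $L^q$ bounds growing like $\sqrt q$, a logarithmic Sobolev inequality, and a Gronwall lemma for systems.
- Li and Yuan [11] treat the present dissipation on cylinders, assuming only $\Phi_0,\partial_z\Phi_0\in L^2$. They regularize, and then estimate in turn $v-\bar v$, $\partial_zv$, $\partial_zT$ and the horizontal gradients. Their theorem does not include persistence of $H^2$ regularity.
- Wang and Ziane [13] prove $H^1$ well-posedness and persistence of $H^2$ regularity in bounded domains. They use a linearized iteration, an $H^1$ theory, and fractional regularity for the hydrostatic Stokes operator. They credit the periodic $H^1$ result to Pu and Zhou.
- For the system without temperature, Kashiwabara [8] gives a short derivation of $H^1$ a priori bounds, with existence taken from the literature.

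### 1.3. What is new

The Theorem is not new; the contribution is the proof, which rests on two points.

1. **One $H^2$ inequality suffices** (Proposition 3). It treats $v$ and $T$ together and needs only horizontal dissipation. Its coefficient involves only $\Phi$ and $\partial_z\Phi$. Applied to Galerkin approximations, it gives both local existence and the continuation bound. No intermediate estimate of horizontal gradients is needed, and no $H^2$ energy identity has to be justified for a nonsmooth solution.
2. **The dissipation in the $L^4$ estimate of $v$ controls $\sup_z|v|$ in $L^4(M\times(0,\tau))$.** This allows $\partial_zv$ and $\partial_zT$ to be estimated at once.

| | Proof in [2], with [3] and [7] | This proof |
|---|---|---|
| Construction | local theory with added vertical diffusion, then a limit | Fourier–Galerkin |
| Bounds beyond energy and the maximum principle | $v\in L^6$, $\nabla_H\bar v\in L^2$, $\partial_zv\in L^6$ | $v\in L^4$, $\partial_z\Phi\in L^2$ |
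| Second-order estimates | a local one, then $\partial_z^2v$, $\nabla_H\partial_zv$, $\Delta_Hv$, $\Delta T$ | one |
| Results on the primitive equations quoted without proof | local theory and lower-order bounds | none |

Several ingredients are known, and we reprove them. That a two-dimensional pressure permits an $L^q$ estimate is the central idea of [6]. Estimating this pressure directly follows [9, 10, 4]; see also [8]. Lemma 1 is a form of the anisotropic Ladyzhenskaya inequality of [5]. The principle that vertical derivatives should be estimated first appears in [2, 4]. The uniqueness argument is essentially that of [2], and its idea goes back to [1].

Beyond elementary analysis, we use only the Sobolev and Rellich embeddings, Gronwall's inequality and the Aubin–Lions lemma.

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Constants $C$ depend only on $h$ and $f_0$. On $H^2$ we use the inner product
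$$\langle F,G\rangle_{H^2}=\langle F,G\rangle+\sum_{\partial\in\{\partial_x,\partial_y,\partial_z\}}\langle\partial^2F,\partial^2G\rangle .$$
By Fourier series, its norm is equivalent to the usual one.

### 2.1. Structure of the equations

Write (1) as
$$
\partial_t\Phi+U\cdot\nabla\Phi+A\Phi+L\Phi+(\nabla_Hp_s,0)=0,\tag{4}
$$
where
$$A\Phi=-(\Delta v,\Delta_HT),\qquad L\Phi=(f_0v^\perp-J\nabla_HT,\ w/h).$$
Then $\langle A\Phi,\Phi\rangle=\|D\Phi\|^2\ge\|\nabla_H\Phi\|^2$. For every $q\in H^1(M)$, the field $(\nabla_Hq,0)$ is orthogonal to $\mathcal H$.

For $\Phi\in\mathcal H\cap H^1$, both $T$ and $\nabla_H\cdot v$ have zero vertical mean. Hence $JT$ is periodic and even, $w$ is periodic and odd, $w=0$ at $z=\pm h$, and $\nabla\cdot U=0$. Since $J$ is bounded on $L^2$, commutes with $\nabla_H$, and satisfies $\partial_zJf=f$,
$$
\|U\|_{H^s}+\|L\Phi\|_{H^s}\le C\big(\|\Phi\|_{H^s}+\|\nabla_H\Phi\|_{H^s}\big),\qquad s=0,1,2.\tag{5}
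$$
The embeddings $H^2\subset W^{1,4}\subset L^\infty$ give
$$
\|U\cdot\nabla\Phi\|_{H^1}\le C\|U\|_{H^2}\|\Phi\|_{H^2}.\tag{6}
$$

Thus a strong solution is bounded, and every term of (4) lies in $L^2(0,\tau;H^1)$. For almost every $t$ we also have $U\in H^2$, so $\langle U\cdot\nabla F,F\rangle=0$ for all $F\in H^1$. These facts justify the computations made below with strong solutions.

### 2.2. Column norms

For a scalar or vector function $F$ on $\Omega$, define two functions on $M$:
$$[F]=\Big(\int_{-h}^h|F|^2dz\Big)^{1/2},\qquad [F]_\infty=\operatorname*{ess\,sup}_{z}|F| .$$
The Cauchy–Schwarz inequality and the fundamental theorem of calculus in $z$ give
$$
[Jf]_\infty\le C[f],\qquad [f]_\infty\le C\big([f]+[\partial_zf]\big),\qquad \int_\Omega|f||F||G|\le\int_M[f]_\infty[F][G].\tag{7}
$$
Let $\partial$ be a *horizontal* derivative, and let $f\in H^2$ and $F,G\in H^1$ be scalar. Integrating by parts gives
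$$
\Big|\int_\Omega(\partial f)\,FG\Big|\le\int_M[f]_\infty\big([\partial F][G]+[F][\partial G]\big).\tag{8}
$$

**Lemma 1.** *Let $F\in H^1(\Omega)$, let $g\in L^4(M)$ and $k\in L^2(M)$ be nonnegative, and let $\varepsilon>0$. Then*
$$
\int_M[F]^4\le C\|F\|^2\big(\|F\|^2+\|\nabla_HF\|^2\big),\tag{9}
$$
$$
\int_Mg\,[F]\,k\le\varepsilon\Big(\|\nabla_HF\|^2+\int_Mk^2\Big)+C_\varepsilon\Big(1+\int_Mg^4\Big)\|F\|^2.\tag{10}
$$

*Proof.* Apply the embedding $W^{1,1}(M)\subset L^2(M)$ to $[F]^2$. Since $|\nabla_H[F]^2|\le2[F][\nabla_HF]$,
$$\big\|[F]^2\big\|_{L^2(M)}\le C\|F\|\big(\|F\|+\|\nabla_HF\|\big),$$
which gives (9). Next, $g[F]k\le\varepsilon k^2+(4\varepsilon)^{-1}g^2[F]^2$, and
$$\int_Mg^2[F]^2\le C\Big(\int_Mg^4\Big)^{1/2}\|F\|\big(\|F\|+\|\nabla_HF\|\big).$$
Young's inequality gives (10). ∎

The quantity that governs the problem is
$$N(\Phi)=1+\int_Ma^4,\qquad\text{where}\quad a=[\Phi]+[\partial_z\Phi].$$
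By (7), $[\Phi]_\infty\le Ca$. The map $\Phi\mapsto\|a\|_{L^4(M)}$ is a norm, and it is at most $C\|\Phi\|_{W^{1,4}}$. Hence $N$ is continuous on $W^{1,4}$, and $N(\Phi)\le1+C\|\Phi\|_{H^2}^4$.

## 3. The a priori bound

**Proposition 2.** *Let $\Phi$ be a strong solution on $[0,t_1]$, where $t_1\le\tau$ and $\|\Phi_0\|_{H^2}\le r$. Then*
$$\int_0^{t_1}N(\Phi)\,dt\le K,$$
*where $K$ depends only on $\tau,r,h,f_0$.*

*Proof.* The letter $K$ denotes constants with this dependence. Suprema and integrals in time are over $[0,t_1]$. We bound $[\Phi]$, then $[\Phi]_\infty$, then $[\partial_z\Phi]$ in $L^4(M\times(0,t_1))$.

**Step 1: $[\Phi]$.** Test (4) with $\Phi$ and use (5):
$$\frac12\frac d{dt}\|\Phi\|^2+\|\nabla_H\Phi\|^2\le C\big(\|\Phi\|+\|\nabla_H\Phi\|\big)\|\Phi\| .$$
Young's and Gronwall's inequalities, followed by (9), give
$$
\sup\|\Phi\|^2+\int\|\nabla_H\Phi\|^2dt+\int\!\!\int_M[\Phi]^4\,dt\le K.\tag{11}
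$$

**Step 2: $[\Phi]_\infty$.** On $M\times(-h,h)$, the function $\theta=T+z/h$ satisfies
$$\partial_t\theta+U\cdot\nabla\theta=\Delta_H\theta .$$
Test with $\theta^{q-1}$, where $q\ge2$ is an even integer. There are no boundary terms, because $w=0$ at $z=\pm h$. So $\|\theta\|_{L^q}$ is nonincreasing. Letting $q\to\infty$ gives
$$\|T(t)\|_{L^\infty}\le\|T_0\|_{L^\infty}+2\le K .$$

For the velocity, put
$$\rho=|v|^2,\qquad Q=\big\||v|\,|\nabla v|\big\|,\qquad p=p_s-JT,$$
and note that $\|\nabla\rho\|\le2Q$. Test the momentum equation with $\rho v$. The transport and Coriolis terms vanish, and $-\langle\Delta v,\rho v\rangle=Q^2+\frac12\|\nabla\rho\|^2$. By (7),
$$
\frac14\frac d{dt}\|\rho\|^2+Q^2\le\int_M[v]\,[\rho]\,[\nabla_Hp]_\infty.\tag{12}
$$

To bound the pressure, test (4) with $(\nabla_Hp_s,0)$. The terms $\partial_t\Phi$ and $A\Phi$ lie in $\mathcal H$ and drop out. Moreover
$$U\cdot\nabla v=\nabla_H\cdot(v\otimes v)+\partial_z(wv),$$
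and the last term drops out because $p_s$ does not depend on $z$. Hence $\|\nabla_Hp_s\|\le CQ+\|L\Phi\|$. By (7), $[\nabla_Hp]_\infty\le|\nabla_Hp_s|+C[\nabla_HT]$. With (5), this yields
$$\int_M[\nabla_Hp]_\infty^2\le C\big(Q^2+\|\Phi\|^2+\|\nabla_H\Phi\|^2\big).$$

Now apply (10) to (12), with $g=[v]$, $F=\rho$, $k=[\nabla_Hp]_\infty$ and $\varepsilon$ small:
$$\frac d{dt}\|\rho\|^2+Q^2\le C\Big(1+\int_M[v]^4\Big)\|\rho\|^2+C\big(\|\Phi\|^2+\|\nabla_H\Phi\|^2\big).$$
By (11) and Gronwall's inequality, $\sup\|\rho\|^2+\int Q^2dt\le K$. Finally, (7) gives
$$\int_M[v]_\infty^4=\int_M[\rho]_\infty^2\le C\big(\|\rho\|^2+\|\partial_z\rho\|^2\big)\le C\big(\|\rho\|^2+Q^2\big).$$
Together with the bound on $T$, this proves
$$
\int\!\!\int_M[\Phi]_\infty^4\,dt\le K.\tag{13}
$$

**Step 3: $[\partial_z\Phi]$.** Put $\Psi=\partial_z\Phi$. Differentiating (4) in $z$ removes the pressure:
$$\partial_t\Psi+U\cdot\nabla\Psi+A\Psi=(\nabla_H\cdot v)\Psi-(\partial_zv\cdot\nabla_H)\Phi-\partial_zL\Phi .$$
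Here $\partial_zL\Phi=(f_0\partial_zv^\perp-\nabla_HT,\,-h^{-1}\nabla_H\cdot v)$ has $L^2$ norm at most $C(\|\Psi\|+\|\nabla_H\Phi\|)$.

Test with $\Psi$. Each cubic term is a horizontal derivative of a component of $\Phi$ times two components of $\Psi$. So (8) gives
$$\frac12\frac d{dt}\|\Psi\|^2+\|\nabla_H\Psi\|^2\le C\int_M[\Phi]_\infty[\Psi][\nabla_H\Psi]+C\big(\|\Psi\|^2+\|\nabla_H\Phi\|^2\big).$$
By (10),
$$\frac d{dt}\|\Psi\|^2+\|\nabla_H\Psi\|^2\le C\Big(1+\int_M[\Phi]_\infty^4\Big)\|\Psi\|^2+C\|\nabla_H\Phi\|^2 .$$
Gronwall's inequality, (11) and (13) give $\sup\|\Psi\|^2+\int\|\nabla_H\Psi\|^2dt\le K$. Then $\int\!\int_M[\Psi]^4dt\le K$ by (9). With (11), this proves the proposition. ∎

## 4. The $H^2$ inequality

The next statement does not involve time. As before, $U=(v,-J\nabla_H\cdot v)$.

**Proposition 3.** *For every smooth $\Phi=(v,T)\in\mathcal H$,*
$$\big|\langle U\cdot\nabla\Phi,\Phi\rangle_{H^2}\big|\le\tfrac14\|\nabla_H\Phi\|_{H^2}^2+C\,N(\Phi)\,\|\Phi\|_{H^2}^2 .$$

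*Proof.* Let $F=(\Phi,\nabla\Phi,\nabla^2\Phi)$, and put
$$a=[\Phi]+[\partial_z\Phi],\qquad b=[F],\qquad c=[\nabla_HF].$$
The norms $\|F\|$ and $\|\nabla_HF\|$ are comparable to $\|\Phi\|_{H^2}$ and $\|\nabla_H\Phi\|_{H^2}$. By (10) with $g=a$ and $k=c$, it therefore suffices to bound the left side by $C\int_Mabc$.

Fix $\partial\in\{\partial_x,\partial_y,\partial_z\}$. From (7) we have, pointwise on $M$,
$$
[\Phi]_\infty\le Ca,\qquad[\nabla_Hw]_\infty\le Cb,\qquad[\nabla_H\partial_z\Phi]_\infty\le Cc,\qquad[\partial^2w]_\infty\le Cc.\tag{14}
$$
For the last bound, use $\partial^2w=-J\partial^2\nabla_H\cdot v$ if $\partial$ is horizontal. If $\partial=\partial_z$, use $\partial_z^2w=-\nabla_H\cdot\partial_zv$ and the third bound.

Since $\nabla\cdot U=0$, both $\langle U\cdot\nabla\Phi,\Phi\rangle$ and $\langle U\cdot\nabla\partial^2\Phi,\partial^2\Phi\rangle$ vanish. It remains to bound
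$$\langle\partial^2(U\cdot\nabla\Phi),\partial^2\Phi\rangle=I_1+I_2+2I_3+2I_4,$$
where
$$
\begin{aligned}
I_1&=\int_\Omega(\partial^2v\cdot\nabla_H)\Phi\cdot\partial^2\Phi, &\qquad I_2&=\int_\Omega\partial^2w\;\partial_z\Phi\cdot\partial^2\Phi,\\
I_3&=\int_\Omega(\partial v\cdot\nabla_H)\partial\Phi\cdot\partial^2\Phi, & I_4&=\int_\Omega\partial w\;\partial_z\partial\Phi\cdot\partial^2\Phi .
\end{aligned}
$$
These terms fall into three groups.

*(i) $I_1$ for every $\partial$; $I_3$ for horizontal $\partial$; $I_4$ for $\partial=\partial_z$.* Recall that $\partial_zw=-\nabla_H\cdot v$. Each integrand is then a sum of products of one first-order horizontal derivative of $\Phi$ and two components of $F$. By (8) and (14), each integral is at most $C\int_Mabc$ in absolute value.

*(ii) $I_2$ for every $\partial$; $I_3$ for $\partial=\partial_z$.* Each integrand is bounded in absolute value by
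$$\big(|\partial^2w|+|\nabla_H\partial_z\Phi|\big)\,|\partial_z\Phi|\,|\partial^2\Phi| .$$
By (7) and (14), the integral of this is at most $C\int_Mabc$.

*(iii) $I_4$ for horizontal $\partial$.* Integrating by parts in the direction of $\partial$,
$$I_4=-I_2-\int_\Omega\partial w\;\partial_z\Phi\cdot\partial^3\Phi .$$
We have already bounded $I_2$. In the last integral $[\partial w]_\infty\le Cb$, $[\partial_z\Phi]\le a$ and $[\partial^3\Phi]\le c$. So (7) again gives $C\int_Mabc$. ∎

## 5. Proof of the Theorem

### 5.1. Local existence with a growth bound

Let $\mathcal H_n$ be the space of trigonometric polynomials in $\mathcal H$ with frequencies of length at most $n$. Let $P_n$ be the $L^2$-orthogonal projection onto $\mathcal H_n$. On $\mathcal H$ it is ordinary Fourier truncation, so $\bigcup_n\mathcal H_n$ is dense in $\mathcal H$. The symmetric operators $\partial_x^2,\partial_y^2,\partial_z^2$ preserve $\mathcal H_n$, so $P_n$ is also an orthogonal projection in $H^1$ and in $H^2$. The operator $A$ preserves $\mathcal H_n$ as well.

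Let $\Phi_0\in\mathcal H$ satisfy $\|\Phi_0\|_{H^2}\le R$. Solve the following ordinary differential equation in $\mathcal H_n$:
$$\partial_t\Phi_n+A\Phi_n+P_n(U_n\cdot\nabla\Phi_n+L\Phi_n)=0,\qquad\Phi_n(0)=P_n\Phi_0 .$$
Take the $H^2$ inner product with $\Phi_n$. Proposition 3 and (5) give a constant $C_0=C_0(h,f_0)$ such that
$$
\frac d{dt}\|\Phi_n\|_{H^2}^2+\|D\Phi_n\|_{H^2}^2\le C_0\,N(\Phi_n)\,\|\Phi_n\|_{H^2}^2.\tag{15}
$$

Recall that $N(\Phi_n)\le1+C\|\Phi_n\|_{H^2}^4$. Hence there is $\delta=\delta(R)>0$ such that all $\Phi_n$ exist on $[0,\delta]$, with $\Phi_n$ bounded in $L^\infty(0,\delta;H^2)$ and $D\Phi_n$ bounded in $L^2(0,\delta;H^2)$. By the equation, (5) and (6), $\partial_t\Phi_n$ is bounded in $L^2(0,\delta;H^1)$.

We use the Aubin–Lions lemma in the following form [12, Corollary 4]. Let $X\subset B\subset Y$ be continuously embedded Banach spaces, with the first embedding compact. A sequence bounded in $L^\infty(0,\delta;X)$, with time derivatives bounded in $L^2(0,\delta;Y)$, is relatively compact in $C([0,\delta];B)$.

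Take $X=H^2$, $B=W^{1,4}$ and $Y=H^1$. Along a subsequence, $\Phi_n\to\Phi$ in $C([0,\delta];W^{1,4})$. The limit is $\mathcal H$-valued, satisfies $\Phi(0)=\Phi_0$, and has the regularity (2) by weak compactness. Also $U_n\to U$ in $C([0,\delta];L^4)$, so
$$U_n\cdot\nabla\Phi_n+L\Phi_n\to U\cdot\nabla\Phi+L\Phi\quad\text{in }C([0,\delta];L^2).$$
Testing against each $\mathcal H_m$ and passing to the limit, we find that
$$G=\partial_t\Phi+U\cdot\nabla\Phi+A\Phi+L\Phi$$
is orthogonal to $\mathcal H$ for almost every $t$.

The field $G$ has the same parities as $\Phi$. Let $\gamma$ be the vertical mean of its first two components, and solve $-\Delta_Hp_s=\nabla_H\cdot\gamma$ on $M$. Then $G+(\nabla_Hp_s,0)$ lies in $\mathcal H$ and is orthogonal to $\mathcal H$, so it vanishes. Thus $\Phi$ is a strong solution on $[0,\delta]$.

Finally, $N(\Phi_n)\to N(\Phi)$ uniformly in $t$, and $\Phi_n(t)\rightharpoonup\Phi(t)$ in $H^2$ for every $t$. Applying Gronwall's inequality to (15) and passing to the limit gives, for every $t\in[0,\delta]$,
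$$
\|\Phi(t)\|_{H^2}^2\le\|\Phi_0\|_{H^2}^2\exp\Big(C_0\int_0^tN(\Phi)\,ds\Big).\tag{16}
$$

### 5.2. Global existence

Fix $\tau<\infty$ and $r\ge\|\Phi_0\|_{H^2}$. Let $K$ be the constant of Proposition 2, and set $R=re^{C_0K/2}$.

Suppose we have a strong solution on $[0,t_1]$, with $t_1\le\tau$, that satisfies (16) there. By Proposition 2, $\|\Phi(t_1)\|_{H^2}\le R$. Applying §5.1 to the datum $\Phi(t_1)$ extends $\Phi$ to a strong solution on $[0,t_1+\delta(R)]$. The extension still satisfies (16), because the exponents add.

The step $\delta(R)$ does not depend on $t_1$. Starting from $t_1=0$, we therefore pass $\tau$ in finitely many steps.

### 5.3. Uniqueness and continuous dependence

Let $\Phi,\Phi'$ be any two strong solutions on $[0,\tau]$. Put $\Xi=\Phi'-\Phi$ and $\xi=v'-v$. Subtracting the equations gives
$$\partial_t\Xi+U'\cdot\nabla\Xi+A\Xi+L\Xi+\big(\nabla_H(p_s'-p_s),0\big)=-(\xi\cdot\nabla_H)\Phi+(J\nabla_H\cdot\xi)\,\partial_z\Phi .$$
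Test with $\Xi$. Use (8) for the first term on the right, (7) for the second, and (5) for $L\Xi$. With $a=[\Phi]+[\partial_z\Phi]$, this gives
$$\frac12\frac d{dt}\|\Xi\|^2+\|D\Xi\|^2\le C\int_Ma\,[\Xi]\,[\nabla_H\Xi]+C\big(\|\Xi\|+\|\nabla_H\Xi\|\big)\|\Xi\| .$$
By (10) and Young's inequality,
$$\frac d{dt}\|\Xi\|^2+\|D\Xi\|^2\le C\,N(\Phi)\,\|\Xi\|^2 .$$

Proposition 2 and Gronwall's inequality give (3), and in particular uniqueness. The solutions constructed in §5.2 for different $\tau$ therefore agree, and they define the unique global strong solution. ∎
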